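\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\gp}{\operatorname{gp}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Linnik's factorisation problem for multivariate infinitely divisible distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

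\begin{abstract}
We characterise the infinitely divisible distributions on $\bR^d$ with non-degenerate Gaussian part and bounded jumps that have no indecomposable factor. For $d=1$ this was done by Linnik. In every dimension, the question is decided by the ridge inequality for the Laplace transform. For finitely many jumps we derive explicit criteria, one for all jump sets in $\bZ^d$ and one for almost all jump sets in $\bR^d$. Unlike on the line, the answer in general depends on Diophantine approximation: Littlewood's conjecture is equivalent to the absence of indecomposable factors for an explicit family of distributions on $\bR^6$.
\end{abstract}

\section{Introduction}

Cram\'er \cite{Cramer} proved in 1936 that every convolution factor of a normal distribution is normal, and Raikov soon obtained the analogue for the Poisson distribution. L\'evy \cite{Levy}, on the other hand, found finite convolutions of Poisson type distributions with factors that are not infinitely divisible. These results led to the central problem of the arithmetic of probability distributions: to describe the class $I_0$ of distributions all of whose factors are infinitely divisible. By Khintchine's theorems, these are the distributions without indecomposable factors. The main classical result is due to Linnik \cite{Linnik}. It states that an infinitely divisible distribution on $\bR$ with positive Gaussian variance and bounded jumps is in $I_0$ if and only if, of any two points of equal sign in the support of its L\'evy measure, one is an integer multiple of the other. Linnik, Ostrovskii and Chistyakov later relaxed the boundedness assumption, see \cite{LO,Chistyakov}.

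In this paper we treat Linnik's problem on $\bR^d$. Ostrovskii \cite{Ost65} showed that the convolution of a multivariate normal and a multivariate Poisson distribution is in $I_0$. Further sufficient conditions, and separate necessary ones, are collected in the monographs \cite{Cuppens,LO} and the surveys \cite{LOC,Ost86}. We know of no counterpart to Linnik's characterisation for $d\geq 2$, even for finitely many jumps. Factorisation problems are also the origin of quasi-infinitely divisible distributions, which have a L\'evy--Khintchine representation with a signed L\'evy measure \cite{LPS,BKL}. Berger and Lindner \cite{BL} obtained such a representation for all $\bZ^d$-valued distributions with zero-free characteristic function, and deduced that infinite divisibility on $\bZ^d$ can be read off from one-dimensional projections. Membership of $I_0$ is not inherited by projections, so that Linnik's theorem cannot be transferred in this way.

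Our main result, Theorem \ref{thm-ridge}, covers every infinitely divisible distribution $\mu$ on $\bR^d$ with non-degenerate Gaussian part and bounded jumps. The Laplace transform $M$ of a probability distribution satisfies the \emph{ridge inequality} $|M(y+\ri t)|\leq M(y)$, which is much weaker than positive definiteness. We show that if the Laplace transform of $\mu$ splits into two entire functions with this property, one of which does not come from an infinitely divisible distribution, then $\mu$ has a genuine factor that is not infinitely divisible. After taking logarithms, membership of $I_0$ thus becomes a question about a linear inequality. In particular, it does not depend on the Gaussian covariance matrix.

For a finite set of jumps we solve this inequality in two cases. If the jumps lie in $\bZ^d$, then $\mu\in I_0$ if and only if every lattice point $x\neq 0$ lies in a closed half-space, not containing $0$, whose jumps other than $x$ generate a group that misses $x$ (Theorem \ref{thm-lattice}). For Lebesgue almost every set of jumps in $\bR^d$ the same description holds with one additional piecewise linear inequality (Theorem \ref{thm-ae}). For the remaining sets, the answer can depend on fine Diophantine properties. This happens already for five jumps in the plane (Theorem \ref{thm-plane}). In $\bR^6$ we give a set of thirty jumps, depending on $\alpha,\beta\in(0,1)$, for which $\mu\in I_0$ if and only if the pair $(\alpha,\beta)$ satisfies Littlewood's conjecture (Theorem \ref{thm-littlewood}).

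Two of our tools come from the work of Linnik and Ostrovskii, see \cite{LO}. One is to evaluate the ridge inequality at frequencies which annihilate the large jumps and then to apply the Phragm\'en--Lindel\"of principle. The other is to construct factors by the saddle point method. The difficulty with the latter is that the inversion integral has many secondary peaks, whose positions depend on the arithmetic of the jumps. We do not locate these peaks. We show instead that the phase of the perturbation is almost additive on them, and replace it by a positive definite function, using the averaging over F{\o}lner sets familiar from the theory of amenable groups.

Section \ref{S2} fixes notation and records some elementary estimates. The general criterion is proved in Section \ref{S3} and made explicit for finitely many jumps in Section \ref{S4}. Section \ref{S5} contains the two Diophantine examples.

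\section{Notation and preliminaries}\label{S2}

We write $\ip{z}{x}=z^Tx$, also for complex vectors, $|\cdot|$ for the Euclidean norm, $e_i$ for the unit vectors and $\vol$ for Lebesgue measure. Symmetric matrices are ordered as quadratic forms. The additive group generated by $F\subset\bR^d$ is $\gp(F)$, with $\gp(\emptyset)=\{0\}$. The distance from $a\in\bR$ to $\bZ$ is $\|a\|$, so that $8\|a\|^2\leq 1-\cos 2\pi a\leq 2\pi^2\|a\|^2$. The notation $f\lesssim g$ means $f\leq Cg$ for some constant $C$. A \emph{real entire function} is an entire function on $\bC^d$ which is real on $\bR^d$.

A distribution $\mu_1$ is a \emph{factor} of $\mu$ if $\mu=\mu_1*\mu_2$ for some distribution $\mu_2$. Factors of members of $I_0$ are again in $I_0$. Let $\cG_d$ be the class of infinitely divisible distributions on $\bR^d$ whose Gaussian covariance matrix $A$ is positive definite and whose L\'evy measure $\nu$ is supported in $\{|s|\leq R\}$ for some $R\geq 1$. The measure $\nu$ may be infinite. For $\mu\in\cG_d$ we have $\int \re^{\ip{z}{x}}\mu(\di x)=\re^{K(z)}$ on $\bC^d$, with the \emph{cumulant function}
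$$K(z)=\ip{\gamma}{z}+\tfrac12z^TAz+\int\big(\re^{\ip{z}{s}}-1-\ip{z}{s}\big)\,\nu(\di s),$$
see \cite[Thm. 25.17]{Sato}. We denote by $\cK(\nu)$ the vector space of all functions
\begin{equation}\label{eq-K}
P(z)+\int\big(\re^{\ip{z}{s}}-1-\ip{z}{s}\big)g(s)\,\nu(\di s),
\end{equation}
where $P$ is a real polynomial of degree at most two and $g$ is real, bounded and measurable. The function \eqref{eq-K} determines $P$ and $g\nu$. This follows from the uniqueness of the L\'evy--Khintchine triplet on moving negative parts to the other side, as in \cite[Thm. 2.2]{BKL}.

For a real entire function $h$ and $t\in\bR^d$ put
$$\Delta_th(z)=h(z)-\tfrac12\big(h(z+\ri t)+h(z-\ri t)\big).$$
For real $y$ we have $\Delta_th(y)=h(y)-\Re h(y+\ri t)$. Define $\Sigma_y=\nabla^2K(y)\geq A$ and
$$D_y(t)=\Delta_tK(y)=\tfrac12t^TAt+\int\re^{\ip{y}{s}}\big(1-\cos\ip{t}{s}\big)\,\nu(\di s).$$
The function $\sqrt{D_y}$ is even, and it is subadditive because $2(1-\cos a)=|1-\re^{\ri a}|^2$. Moreover $D_{y+v}\leq\re^{R|v|}D_y$ and
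\begin{equation}\label{eq-D}
\tfrac12t^TAt\leq D_y(t)\leq\tfrac12t^T\Sigma_yt,\qquad D_y(t)\geq\tfrac14t^T\Sigma_yt\ \text{ if }|t|\leq 1/R.
\end{equation}

A \emph{ridge component} of $\mu$ is a real entire function $h$ with $h(0)=0$ and
$$0\leq\Delta_th(y)\leq D_y(t)\quad\forall\;y,t\in\bR^d.$$
This says that both $\re^h$ and $\re^{K-h}$ satisfy the ridge inequality. If $\mu=\mu_1*\mu_2$, then the Laplace transforms of $\mu_1$ and $\mu_2$ are entire by Tonelli's theorem, and zero-free because their product is $\re^K$. Hence the cumulant function of every factor of $\mu$ is a ridge component.

Finally, let $\varphi$ be the standard normal density on $\bR^d$, and write $\widetilde h(z)=\int h(z+v)\varphi(v)\,\di v$.

\begin{lemma}\label{lem-growth}
Let $\mu\in\cG_d$, and let $h$ be a real entire function with $|\Delta_th(y)|\leq D_y(t)$ for all $y,t\in\bR^d$. Then $|h(z)|\lesssim(1+|z|)^3\re^{R|\Re z|}$ on $\bC^d$. With $C_1=\int\re^{R|v|}\varphi(v)\,\di v$, we have
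\begin{equation}\label{eq-smooth}
|\Delta_t\widetilde h(y+\ri a)|\leq C_1\re^{|a|^2/2}D_y(t)\quad\forall\;y,a,t\in\bR^d.
\end{equation}
\end{lemma}

\begin{proof}
Letting $t\to0$ gives $-\Sigma_y\leq\nabla^2h(y)\leq\Sigma_y$, and the norm of $\Sigma_y$ is $\lesssim\re^{R|y|}$. Taylor's formula, the hypothesis and \eqref{eq-D} now yield $|\Re h(z)|\lesssim(1+|z|)^2\re^{R|\Re z|}$. By the interior gradient estimate for harmonic functions and the Cauchy--Riemann equations, $|\nabla h(z)|$ obeys the same bound. Integration from $0$ to $z$ proves the first claim.

For $f=\Delta_th$ we have $\widetilde f(z)=\int f(v)\varphi(v-z)\,\di v$, since both sides are entire and agree on $\bR^d$. Hence $\Delta_t\widetilde h(y+\ri a)=\int\Delta_th(y+v)\varphi(v-\ri a)\,\di v$. As $|\varphi(v-\ri a)|=\re^{|a|^2/2}\varphi(v)$, we obtain \eqref{eq-smooth}.
\end{proof}

\section{A ridge criterion for the class $I_0$}\label{S3}

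The aim of this section is to turn solutions of the ridge inequality into factors. We fix $\mu\in\cG_d$. All constants in this section are independent of $y$. Put
$$V_y=(\det\Sigma_y)^{-1/2},\qquad B_r=\{t\in\bR^d:D_y(t)\leq r^2\}.$$
The sets $B_r$ depend on $y$. They satisfy $B_r+B_{r'}\subset B_{r+r'}$, and $|t|\lesssim r$ on $B_r$. Although they may have many components, their volume grows only polynomially.

\begin{lemma}\label{lem-vol}
For $r\geq1$ we have $V_y\lesssim\vol(B_r)\lesssim r^{2d}V_y$. In particular, there is $C_0$ with $\int\re^{-D_y(t)/8}\,\di t\leq C_0V_y$ for all $y$.
\end{lemma}

\begin{proof}
By \eqref{eq-D}, $B_1$ contains the ellipsoid $\{t^T\Sigma_yt\leq2\}$. For the upper bound, split $B_r$ into $\lesssim r^d$ pieces of diameter at most $1/R$. If $t,t'$ lie in the same piece, then $D_y(t-t')\leq4r^2$, hence $(t-t')^T\Sigma_y(t-t')\leq16r^2$. So each piece has volume $\lesssim r^dV_y$.
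\end{proof}

Next we need a lower bound for densities. The function
$$\psi_y(t)=\exp\Big\{\tfrac12\big(K(y+\ri t)-K(y)-\ri\ip{t}{\nabla K(y)}\big)\Big\}$$
is the characteristic function of the centred infinitely divisible distribution with Gaussian covariance $A/2$ and L\'evy measure $\frac12\re^{\ip{y}{s}}\nu(\di s)$. It satisfies $|\psi_y|=\re^{-D_y/2}$.

\begin{lemma}\label{lem-lower}
There is $\eta>0$ such that, for every $y\in\bR^d$ and every characteristic function $\chi$ on $\bR^d$,
$$\int_{|t|\leq1/R}\re^{-D_y/4}|\chi-1|\,\di t\leq\eta V_y\quad\text{implies}\quad\int\psi_y\chi\,\di t\geq\eta V_y.$$
\end{lemma}

\begin{proof}
Write $\psi_y=\psi k$ with $k(t)=\re^{-t^TAt/8}$. Then $\psi$ is the characteristic function of a centred infinitely divisible distribution whose covariance matrix $\Gamma$ satisfies $\Sigma_y/4\leq\Gamma\leq\Sigma_y/2$. Both $|\psi(t)|$ and $\re^{-t^T\Gamma t/2}$ are at most $\re^{-D_y(t)/4}$.

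Let $0<\delta\leq R^{-2}$ and $k_\delta(t)=\re^{-|t|^2/(2\delta^2)}$. Since $\Sigma_y\geq A$, we have
$$J_\delta:=\int\re^{-t^T\Gamma t/2}k_\delta(t)\,\di t=(2\pi)^{d/2}\det(\Gamma+\delta^{-2}\mathrm{Id})^{-1/2}\geq c\,\delta^dV_y$$
with $c>0$ independent of $\delta$. For $|t|\leq\sqrt\delta$, Taylor's formula gives $|\log\psi(t)+\frac12t^T\Gamma t|\leq\frac16R\sqrt\delta\;t^T\Gamma t$, and therefore
$$|\psi(t)-\re^{-t^T\Gamma t/2}|\leq R\sqrt\delta\,\re^{-t^T\Gamma t/4}.$$
Suppose that $\chi$ satisfies the hypothesis. Splitting the integral at $|t|=\sqrt\delta$, we find
$$\int\psi\chi k_\delta\,\di t\geq\big(1-2^{d/2}R\sqrt\delta\big)J_\delta-2C_0\re^{-1/(2\delta)}V_y-\eta V_y.$$
Fix $\delta$ so small that the first two terms on the right add up to at least $3c_1V_y$ for some $c_1>0$, and let $\eta\leq c_1$.

Let $W$ be a random vector with characteristic function $\psi\chi$. It has a density bounded by $C_0V_y$. We have just shown that $\mathbb{E}\,\widehat{k}_\delta(W)\geq2c_1V_y$, where $\widehat k_\delta(w)=\int\re^{\ri\ip{t}{w}}k_\delta(t)\,\di t>0$. Choose $L$ with $C_0\int_{|w|>L}\widehat k_\delta\,\di w\leq c_1$. Then $\mathbb{P}(|W|\leq L)\geq c_1V_y/\widehat k_\delta(0)$. As $\widehat k$ is continuous and strictly positive, it follows that $\int\psi_y\chi\,\di t=\mathbb{E}\,\widehat k(W)\geq c_2V_y$ for some $c_2>0$. Take $\eta=\min\{c_1,c_2\}$.
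\end{proof}

The following proposition is the source of all factors constructed in this paper.

\begin{proposition}\label{prop-factor}
Let $\mu\in\cG_d$, let $h$ be a real entire function with $|\Delta_th(y)|\lesssim D_y(t)$ for $y,t\in\bR^d$, and put $H=\widetilde h-\widetilde h(0)$. Then $K_\varepsilon=\frac12K+\varepsilon H$ is the cumulant function of a factor of $\mu$ for all real $\varepsilon$ sufficiently close to $0$.
\end{proposition}

\begin{proof}
After scaling $h$ we may assume that \eqref{eq-smooth} holds. Since $K_\varepsilon+K_{-\varepsilon}=K$, it suffices to show that $\re^{K_\varepsilon}$ is the Laplace transform of a probability density.

\emph{Step 1: the saddle point.} Let $|\varepsilon|\leq1/(4C_1)$. Then $\Delta_tK_\varepsilon(y)\geq\frac14D_y(t)\geq\frac18t^TAt$. Hence
$$f(x)=(2\pi)^{-d}\int\exp\{K_\varepsilon(y+\ri t)-\ip{y+\ri t}{x}\}\,\di t$$
is well defined and real, and it is independent of $y$ by Cauchy's theorem. In particular $f$ decays faster than any exponential. By Fourier inversion its Laplace transform is $\re^{K_\varepsilon}$, so $\int f=1$. It remains to prove that $f\geq0$.

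We have $\nabla^2K_\varepsilon\geq A/4$ on $\bR^d$, so every $x\in\bR^d$ equals $\nabla K_\varepsilon(y)$ for some $y$. With this $y$, the value $f(x)$ is a positive multiple of
$$I=\int\psi_y(t)\,\re^{-\varepsilon\Delta_tH(y)}\,\re^{\ri\varepsilon\theta(t)}\,\di t,\qquad\theta(t)=\Im H(y+\ri t)-\ip{t}{\nabla H(y)}.$$

\emph{Step 2: the phase is almost additive.} Since $\theta$ is odd,
$$\theta(a)+\theta(t)-\theta(a+t)=\Im\big(\Delta_tH(y+\ri a)+\Delta_aH(y+\ri t)\big).$$
By \eqref{eq-smooth}, for every $r$ there is a constant $C(r)$, independent of $y$, such that
\begin{equation}\label{eq-add}
|\theta(a+t)-\theta(a)-\theta(t)|\leq C(r)\quad\forall\;a,t\in B_r.
\end{equation}
Letting $t\to0$ in \eqref{eq-smooth} gives $|t^T\nabla^2H(y+\ri a)t|\leq C_1\re^{|a|^2/2}\,t^T\Sigma_yt$. By Taylor's formula and \eqref{eq-D},
\begin{equation}\label{eq-local}
|\theta(t)|\leq4C_1D_y(t)\quad\text{for }|t|\leq1/R.
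\end{equation}

\emph{Step 3: replacing the phase by a characteristic function.} Let $\rho\in(0,1)$, and choose $m\geq1$ with $C_0\re^{-m^2/8}\leq\rho$. Then the integral of $\re^{-D_y/4}$ over the complement of $B_m$ is at most $\rho V_y$. By the polynomial growth in Lemma \ref{lem-vol}, there is $N\in\bN$, depending on $\rho$ but not on $y$, such that
$$\vol(B_{jm})\geq(1-\rho)\vol(B_{(j+1)m})\quad\text{for some }j\in\{1,\ldots,N\}.$$
Put $B=B_{(j+1)m}$, $G=\one_B\,\re^{\ri\varepsilon\theta}$ and
$$\chi(t)=\frac1{\vol(B)}\int G(a+t)\overline{G(a)}\,\di a.$$
This function is continuous and positive definite with $\chi(0)=1$, so it is a characteristic function. If $t\in B_m$, then $a+t\in B$ for all $a\in B_{jm}$. Thus \eqref{eq-add} shows that $|\chi(t)-\re^{\ri\varepsilon\theta(t)}|\leq\rho+|\varepsilon|C'$ on $B_m$, where $C'=C((N+1)m)$. Consequently
$$\int\re^{-D_y/4}|\chi-\re^{\ri\varepsilon\theta}|\,\di t\leq\big(C_0(\rho+|\varepsilon|C')+2\rho\big)V_y.$$
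Moreover, $\int D_y\re^{-D_y/4}\,\di t\lesssim V_y$. Hence \eqref{eq-local} and \eqref{eq-smooth} give
$$\int_{|t|\leq1/R}\re^{-D_y/4}|\re^{\ri\varepsilon\theta}-1|\,\di t\lesssim|\varepsilon|V_y,\qquad\Big|I-\int\psi_y\re^{\ri\varepsilon\theta}\,\di t\Big|\lesssim|\varepsilon|V_y.$$
Choose first $\rho$ and then $|\varepsilon|$ so small, independently of $y$, that each of these three quantities is at most $\eta V_y/3$. Then Lemma \ref{lem-lower} applies to $\chi$, and
$$I\geq\int\psi_y\chi\,\di t-\tfrac23\eta V_y\geq\tfrac13\eta V_y>0.\qedhere$$
\end{proof}

We come to the characterisation of $I_0$ within $\cG_d$.

\begin{theorem}\label{thm-ridge}
Let $\mu$ be an infinitely divisible distribution on $\bR^d$ with positive definite Gaussian covariance matrix and a L\'evy measure $\nu$ of bounded support. The following statements are equivalent:
\begin{enumerate}
\item[(i)] $\mu\in I_0$.
\item[(ii)] For every Borel set $E\subset\bR^d$, every real entire function $h$ with
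$$|\Delta_th(y)|\lesssim|t|^2+\int_E\re^{\ip{y}{s}}\big(1-\cos\ip{t}{s}\big)\,\nu(\di s),\quad y,t\in\bR^d,$$
belongs to $\cK(\nu|_E)$.
\item[(iii)] Every ridge component of $\mu$ is the cumulant function of an infinitely divisible distribution.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (i). Restricting $\nu$ to $E$ produces a factor of $\mu$, which lies in $\cG_d\cap I_0$. So it suffices to prove (ii) for $E=\bR^d$. By Proposition \ref{prop-factor}, $K_\varepsilon$ and $K_{-\varepsilon}$ are cumulant functions of factors for some $\varepsilon>0$. These factors are infinitely divisible, and their L\'evy measures add up to $\nu$. Hence $K_\varepsilon\in\cK(\nu)$, and so $\widetilde h\in\cK(\nu)$.

The map $f\mapsto\widetilde f$ sends $\cK(\nu)$ onto itself: it multiplies $g$ in \eqref{eq-K} by $\re^{|s|^2/2}$, changes $P$ by an affine function, and fixes affine functions. It is injective on entire functions of exponential type, since $\re^{|y|^2/2}\widetilde f(y)$ is the Laplace transform of $f\varphi$. Therefore $h\in\cK(\nu)$, which is (ii).

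Assume (ii), and let $h$ be a ridge component. Taking $E=\bR^d$, we see that $h$ has the form \eqref{eq-K}. Let $h_-$ be the function \eqref{eq-K} formed with $P=0$ and the negative part $g^-$ of $g$. Then $0\leq\Delta_th_-(y)\leq\Delta_t(h+h_-)(y)$, so that (ii) applies to $h_-$ with $E=\{g\geq0\}$. By uniqueness, $g^-\nu$ is concentrated on $E$ and hence vanishes. Finally,
$$\tfrac12t^T(\nabla^2P)t=\lim_{r\to\infty}r^{-2}\Delta_{rt}h(0)\geq0.$$
Thus \eqref{eq-K} is a L\'evy--Khintchine representation, and (iii) holds.

Statement (iii) implies (i), because cumulant functions of factors are ridge components.
\end{proof}

\begin{remark}
(a) By (ii), membership of $I_0$ within $\cG_d$ is unchanged if $A$ is replaced by another positive definite matrix, or if $\nu$ is multiplied by a function bounded away from $0$ and $\infty$.

(b) Linnik's necessary condition follows at once. Let $d=1$, and let $0<s_1<s_2$ be points in the support of $\nu$ with $m<s_2/s_1<m+1$ for some $m\in\bN$. Let $U_1,U_2$ be small neighbourhoods of $s_1,s_2$, and let $\sigma$ be the image of $\nu|_{U_1}\otimes\nu|_{U_2}$ under $(v_1,v_2)\mapsto v_2-mv_1$. Then $\sigma$ is carried by $(0,\inf U_1)$, and $h(z)=\int\re^{zx}\sigma(\di x)$ violates (ii) for $E=U_1\cup U_2$.

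(c) The theorem fails without the Gaussian part. The compound Poisson distribution with jumps $10,11,13,14$ is in $I_0$ by a theorem of Raikov, since its largest jump is less than twice its smallest (see \cite{LO}). But $12=2\cdot11-10=2\cdot13-14$, so $\frac12K(z)-\varepsilon(\re^{12z}-1)$ is a ridge component for small $\varepsilon>0$.
\end{remark}

\section{A description of $I_0$ for finitely many jumps}\label{S4}

From now on, the L\'evy measure of $\mu\in\cG_d$ has a finite support $S\subset\bR^d\setminus\{0\}$, which we call the \emph{jump set}. It is convenient to write $t=2\pi\tau$ and
$$Q_{x,y}(\tau)=|\tau|^2+\sum_{s\in S\setminus\{x\}}\re^{\ip{y}{s}}\|\ip{\tau}{s}\|^2.$$
We call a point $x\in\bR^d\setminus\{0\}$ \emph{dominated} if there is a constant $C$ such that
\begin{equation}\label{eq-dom}
\re^{\ip{y}{x}}\|\ip{\tau}{x}\|^2\leq C\,Q_{x,y}(\tau)
\end{equation}
for all $y,\tau\in\bR^d$. The \emph{caps} of $x$ are the sets
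$$S(x,y)=\{s\in S\setminus\{x\}:\ip{y}{s}\geq\ip{y}{x}\},\quad\text{where }\ip{y}{x}>0.$$
Let $\cC$ be the set of all $x\neq0$ which lie in the closure of $\gp(F)$ for every cap $F$ of $x$.

\begin{lemma}\label{lem-cap}
Let $x\in\bR^d\setminus\{0\}$.
\begin{enumerate}
\item[(a)] There is $C$ such that \eqref{eq-dom} holds whenever $\ip{y}{x}\leq0$ or $x\in\gp(S(x,y))$.
\item[(b)] If $x\notin\cC$, there are $y,\tau$ with $\ip{y}{x}>0$, $\ip{\tau}{x}\notin\bZ$ and $\ip{\tau}{s}\in\bZ$ for all $s\in S(x,y)$. In particular, $x$ is not dominated.
\item[(c)] If $x\in\cC$, then $x$ lies in the convex hull of $(S\setminus\{x\})\cup\{0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\ip{y}{x}\leq0$, use $\|\ip{\tau}{x}\|\leq|\tau||x|$. If $x=\sum m_ss$ is an integer combination of a cap, use $\|\ip{\tau}{x}\|\leq\sum|m_s|\,\|\ip{\tau}{s}\|$. There are only finitely many caps, so (a) follows. The first claim in (b) holds because characters separate points from closed subgroups. For the second, replace $y$ by $ry$ in \eqref{eq-dom} and let $r\to\infty$. A point outside the convex hull in (c) has an empty cap.
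\end{proof}

\begin{proposition}\label{prop-dom}
\begin{enumerate}
\item[(a)] If some point is dominated, then $\mu$ has a factor which is quasi-infinitely divisible but not infinitely divisible.
\item[(b)] If $\cC$ is finite and no point of $\cC$ is dominated, then $\mu\in I_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $x$ be dominated. Apply Proposition \ref{prop-factor} to the factor of $\mu$ obtained by restricting $\nu$ to $S\setminus\{x\}$, and to $h(z)=\re^{\ip{z}{x}}$. Since $\widetilde h$ is a positive multiple of $h$, a small $\varepsilon<0$ gives a factor whose signed L\'evy measure has negative mass at $x$.

(b) Let $h$ be a ridge component of $\mu$. By Lemma \ref{lem-growth} and the Paley--Wiener--Schwartz theorem \cite[Thm. 7.3.1]{Hormander}, $h$ is the Laplace transform of a compactly supported generalised function $\Lambda$. We claim that $\Lambda$ is supported in the finite set $X=\cC\cup S\cup\{0\}$.

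Let $x\notin X$, choose $y,\tau$ as in Lemma \ref{lem-cap}(b), and put $t=2\pi\tau$. There is $b<\ip{y}{x}$ such that $D_{ry}(t)\lesssim\re^{br}$ for $r\geq0$. The generalised function
$$\Lambda'=\re^{|\cdot|^2/2}\big(1-\cos\ip{t}{\cdot}\big)\Lambda$$
has Laplace transform $\Delta_t\widetilde h$. For $a\in\bR^d$ let $\Lambda_a$ be the image of $\re^{\ri\ip{a}{\cdot}}\Lambda'$ under the projection $\ip{y}{\cdot}$. Its Laplace transform $F(\zeta)=\Delta_t\widetilde h(\zeta y+\ri a)$ is of exponential type and polynomially bounded on the imaginary axis. By \eqref{eq-smooth}, $|F(r)|\lesssim\re^{br}$ for $r\geq0$. The Phragm\'en--Lindel\"of principle in two quadrants gives $|F(\zeta)|\lesssim(1+|\zeta|)^N\re^{b\Re\zeta}$ for $\Re\zeta\geq0$ and some $N$. By the Paley--Wiener--Schwartz theorem, $\Lambda_a$ is supported in $(-\infty,b]$. As $a$ is arbitrary, the Fourier transform of $\kappa(\ip{y}{\cdot})\Lambda'$ vanishes for every $\kappa\in C_c^\infty(b,\infty)$. So $\Lambda'$, and with it $\Lambda$, vanishes near $x$. This proves the claim.

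It follows that $h(z)=\sum_{x\in X}P_x(z)\re^{\ip{z}{x}}$ with real polynomials $P_x$. Fix $x\neq0$ with $P_x\neq0$. By assumption and Lemma \ref{lem-cap}(b), $x$ is not dominated. Hence there are $y_k$ and $t_k=2\pi\tau_k$ with
$$M_k:=\re^{\ip{y_k}{x}}\big(1-\cos\ip{t_k}{x}\big)>0,\qquad Q_{x,y_k}(\tau_k)/M_k\to0.$$
The functions $F_k(v)=\Delta_{t_k}h(y_k+v)/M_k$ satisfy
$$0\leq F_k(v)\leq\nu(\{x\})\,\re^{\ip{v}{x}}+o(1),$$
locally uniformly in $v\in\bR^d$. They lie in a fixed finite-dimensional space of exponential polynomials with exponents in $X$, so a subsequence converges coefficientwise. The limit divided by $\re^{\ip{v}{x}}$ is a bounded exponential polynomial with real exponents. It is therefore a constant $c_x\in[0,\nu(\{x\})]$. On the other hand, the polynomial multiplying $\re^{\ip{v}{x}}$ in $F_k$ has the same leading homogeneous part as $P_x$, for every $k$. We conclude that $P_x=c_x$.

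Consequently, for each $y$ there is $C_y$ with $-C_y\leq\Delta_tP_0(y)\leq\frac12t^TAt+C_y$ for all $t$. The even polynomial $t\mapsto\Delta_tP_0(y)$ therefore equals its quadratic part $\frac12t^T\nabla^2P_0(y)t$, and $0\leq\nabla^2P_0(y)\leq A$. Being a bounded polynomial, $\nabla^2P_0$ is constant. So $h$ is the cumulant function of an infinitely divisible distribution, and $\mu\in I_0$.
\end{proof}

For jumps in a lattice, the proposition gives a criterion that can be checked in finitely many steps.

\begin{theorem}\label{thm-lattice}
Let $\mu\in\cG_d$ have jump set $S\subset\bZ^d$. The following statements are equivalent:
\begin{enumerate}
\item[(i)] $\mu\in I_0$.
\item[(ii)] Every quasi-infinitely divisible factor of $\mu$ is infinitely divisible.
\item[(iii)] For every $x\in\bZ^d\setminus\{0\}$ in the convex hull of $S\cup\{0\}$ there is $y\in\bR^d$ with $\ip{y}{x}=1$ and $x\notin\gp(S(x,y))$.
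\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (i) implies (ii). If (iii) fails at $x$, then $x$ is dominated by Lemma \ref{lem-cap}(a), and (ii) fails by Proposition \ref{prop-dom}(a). Subgroups of $\bZ^d$ are closed, so (iii) and Lemma \ref{lem-cap}(c) give $\cC=\emptyset$. Then (i) holds by Proposition \ref{prop-dom}(b).
\end{proof}

For typical jumps, a cap with more than $d$ elements generates a dense group, and what matters is how well this group approximates $x$. Let $w_1(y)\geq\ldots\geq w_n(y)$ be the numbers $\ip{y}{s}$, $s\in S$, and put
$$\Phi(y)=\sum_{j>d}\big(w_j(y)-1\big)^+.$$

\begin{theorem}\label{thm-ae}
Let $d,n\in\bN$. For Lebesgue almost every $(s_1,\ldots,s_n)\in(\bR^d)^n$ and every $\mu\in\cG_d$ with jump set $S=\{s_1,\ldots,s_n\}$, the following statements are equivalent:
\begin{enumerate}
\item[(i)] $\mu\in I_0$.
\item[(ii)] Every quasi-infinitely divisible factor of $\mu$ is infinitely divisible.
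\item[(iii)] For every $x\in\bR^d\setminus\{0\}$ there is $y\in\bR^d$ with $\ip{y}{x}=1$, $x\notin\gp(S(x,y))$ and $\Phi(y)<d$.
\end{enumerate}
\end{theorem}

\begin{proof}
Define $\Pi:\bR^n\to\bR^d$ by $\Pi(m)=\sum m_js_j$. Almost every choice of jumps has the following two properties.
\begin{enumerate}
\item[(G1)] On every subspace $U\subset\bR^n$ spanned by integer vectors, $\Pi$ has rank $\min\{d,\dim U\}$.
\item[(G2)] Let $k\geq1$ and $\varepsilon>0$, and let $v_1,\ldots,v_{d+k}$ be the images under $\Pi$ of linearly independent integer vectors. Then
$$\inf\Big\{|\tau|^{d+\varepsilon}\prod_{j=d+1}^{d+k}\|\ip{\tau}{v_j}\|:\ \tau\neq0,\ \ip{\tau}{v_1},\ldots,\ip{\tau}{v_d}\in\bZ\Big\}>0.$$
\end{enumerate}
Indeed, (G1) excludes countably many proper algebraic sets. For (G2), note that $(s_j)\mapsto(v_j)$ is a linear surjection, so it suffices to consider almost every $(v_j)$. Fix a basis $v_1,\ldots,v_d$, and let $\theta_j\in\bR^d$ be the coordinate vector of $v_j$ in this basis. Then $\ip{\tau}{v_j}=\ip{q}{\theta_j}$ with $q=(\ip{\tau}{v_i})_{i\leq d}\in\bZ^d\setminus\{0\}$. If $\theta_{d+1},\ldots,\theta_{d+k}$ are independent and uniform modulo $\bZ^d$, then the $\|\ip{q}{\theta_j}\|$ are independent and uniform on $[0,\frac12]$. Their product is almost surely non-zero, and is below $|q|^{-d-\varepsilon}$ with probability $\lesssim|q|^{-d-\varepsilon/2}$. The Borel--Cantelli lemma gives (G2).

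Assume (G1) and (G2). Then $\Pi$ is injective on $\bZ^n$, and any $d$ or fewer jumps are linearly independent. Clearly (i) implies (ii).

\emph{Step 1: if (iii) fails, it fails with a margin.} We show that there are then $x\neq0$ and $\varepsilon>0$ such that
\begin{equation}\label{eq-margin}
\Phi(y)\geq d+\varepsilon\quad\text{whenever }\ip{y}{x}=1\text{ and }x\notin\gp(S(x,y)).
\end{equation}
Let (iii) fail at $x$. If $x\notin\gp(S\setminus\{x\})$, then $\Phi\geq d$ on the whole hyperplane $\ip{y}{x}=1$. Since $\Phi(2y)\geq2\Phi(y)$, the point $x/2$ satisfies \eqref{eq-margin}.

Otherwise $x=\Pi(m)\notin S$ with $m\in\bZ^n$. The vectors $y$ in \eqref{eq-margin} then form the union of the sets $\{\ip{y}{x}=1,\ \ip{y}{s_l}<1\}$ over the indices $l$ with $m_l\neq0$. On the closure $Y$ of a non-empty set of this form, the piecewise affine function $\Phi$ is at least $d$ and attains its minimum. It suffices to show that this minimum is not $d$.

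Suppose that $\Phi(y_0)=d$ with $y_0\in Y$. Let $I$ index the $d$ largest of the numbers $\ip{y_0}{s_j}$. The convex function $\sum_{j\notin I}(\ip{y}{s_j}-1)^+$ majorises $\Phi$ and equals $d$ at $y_0$, so $y_0$ minimises it on the polyhedron $Y$. Put
$$J=\{j\notin I:\ip{y_0}{s_j}>1\}\neq\emptyset,\qquad J'=\{j:\ip{y_0}{s_j}=1\}.$$
The optimality conditions give $\lambda_j\geq0$ and $c\in\bR$ with $\sum_Js_j+\sum_{J'}\lambda_js_j=cx$. Pairing with $y_0$ shows that $c=d+\lambda$, where $\lambda=|J|+\sum_{J'}\lambda_j>0$. Hence $\Pi$ annihilates the vector
$$m'=\Big(\sum_{j\in J}(e_j-m)-dm\Big)+\sum_{j\in J'}\lambda_j(e_j-m).$$
Let $U$ be spanned by the vector in the large brackets and the vectors $e_j-m$, $j\in J'$. These are integer vectors, and $\Pi(U)$ is orthogonal to $y_0\neq0$. By (G1), $\Pi$ is injective on $U$, so $m'=0$. Adding up the coordinates of $m'$ gives $\sum m_j=\lambda/(d+\lambda)\in(0,1)$, which is impossible for $m\in\bZ^n$.

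\emph{Step 2: (ii) implies (iii).} By Step 1 and Proposition \ref{prop-dom}(a), it suffices to show that a point $x$ with \eqref{eq-margin} is dominated. By Lemma \ref{lem-cap}(a), this follows if
$$Q_{x,Ty}(\tau)\gtrsim\re^T\min\{1,|\tau|^2\}$$
uniformly in $\tau\in\bR^d$, $T>0$ and the vectors $y$ in \eqref{eq-margin}. Number the jumps so that $\ip{y}{s_j}=w_j=w_j(y)$, and let $d+k$ be the number of $w_j$ exceeding $1$. Then $k\geq1$, and none of $s_1,\ldots,s_{d+k}$ equals $x$. Write $Q_{x,Ty}(\tau)=\rho^2\re^T$ with $\rho\geq 0$, so that
$$|\tau|\leq\rho\,\re^{T/2},\qquad\|\ip{\tau}{s_j}\|\leq\rho\,\re^{-(w_j-1)T/2}\quad(j\leq d+k).$$
Define $\tau'$ by letting $\ip{\tau'}{s_j}$ be an integer nearest to $\ip{\tau}{s_j}$ for $j\leq d$. If $\tau'=0$, then $Q_{x,Ty}(\tau)\geq\re^T\sum_{j\leq d}\ip{\tau}{s_j}^2\gtrsim\re^T|\tau|^2$. If $\tau'\neq0$, we use $|\tau-\tau'|\lesssim\rho\,\re^{-(w_d-1)T/2}$ and (G2) to obtain
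$$1\lesssim|\tau'|^{d+\varepsilon}\prod_{j=d+1}^{d+k}\|\ip{\tau'}{s_j}\|\lesssim\rho^{d+\varepsilon+k}\re^{(d+\varepsilon-\Phi(y))T/2}\leq\rho^{d+\varepsilon+k}.$$
Hence $\rho\gtrsim1$. The constants are uniform because there are only finitely many numberings of $S$.

\emph{Step 3: (iii) implies (i).} We verify the hypotheses of Proposition \ref{prop-dom}(b). Let $x\in\cC$. Applying (iii) to $x/(d+1)$, we find $y$ with $\ip{y}{x}=d+1$ and $\Phi(y)<d$. The cap $S(x,y)$ then has at most $d$ elements. It generates a discrete group, which must contain $x$. As $\cC$ is bounded, it follows that $\cC$ is a finite subset of $\gp(S)$.

Now apply (iii) to $x$ itself, obtaining a new $y$. Since $x\in\cC$, the group $\gp(S(x,y))$ is not closed. So we can write $S(x,y)=\{s_1,\ldots,s_{d+k}\}$ with $k\geq1$ and with $w_j=\ip{y}{s_j}$ decreasing. Since $\sum_{j=d+1}^{d+k}(w_j-1)=\Phi(y)<d$, there are numbers $a_j>w_j-1$ with $a:=d^{-1}\sum_{j=d+1}^{d+k}a_j<1$. By Minkowski's linear forms theorem \cite{Cassels}, for every $T>0$ there is $\tau\neq0$ with
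$$\ip{\tau}{s_j}\in\bZ\ \ (j\leq d),\qquad|\tau|\lesssim\re^{aT/2},\qquad\|\ip{\tau}{s_j}\|\leq\re^{-a_jT/2}\ \ (d<j\leq d+k).$$
The other jumps $s\neq x$ satisfy $\ip{y}{s}<1$. Hence $Q_{x,Ty}(\tau)\lesssim\re^{(1-\delta)T}$ for some $\delta>0$. If $x$ were dominated, we would get $\|\ip{\tau}{x}\|\lesssim\re^{-\delta T/2}$, and so
$$|\tau|^{d+\delta}\,\|\ip{\tau}{x}\|\prod_{j=d+1}^{d+k}\|\ip{\tau}{s_j}\|\lesssim\re^{-(1-a)\delta T/2}\to0\quad(T\to\infty).$$
Since $x\in\gp(S)\setminus\gp(S(x,y))$, the vectors $s_1,\ldots,s_{d+k},x$ are images of linearly independent integer vectors. This contradicts (G2).
\end{proof}

\begin{remark}
(a) There are obstructions which are not visible on any line. No two of the jumps $(\pm1,1)$, $(\pm1,2)$ are proportional. Nevertheless Theorem \ref{thm-lattice} gives $\mu\notin I_0$, since every cap of $x=(0,1)$ contains two jumps with difference $x$.

(b) By Theorem \ref{thm-lattice}, the jump set $\{e_1,e_2\}$ gives a member of $I_0$, while its image under $x\mapsto2x_1+3x_2$ is not in $I_0$. So the Cram\'er--Wold device of \cite{BL} has no analogue for $I_0$.

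(c) Since $I_0$ contains the factors of its members, our necessary conditions apply to every bounded part of an arbitrary L\'evy measure. We make no claim about sufficiency for unbounded jumps. For a finite jump set with infinite $\cC$ and no dominated point, the only criterion we have is Theorem \ref{thm-ridge}.
\end{remark}

\section{A connection with Littlewood's conjecture}\label{S5}

Step 1 of the last proof shows that the critical value $\min\Phi=d$ is typically avoided. We now construct jump sets at which the corresponding balance is exact. In both examples $\cC$ contains at most one point $x$. By Proposition \ref{prop-dom}, $\mu\in I_0$ then holds if and only if $x$ is not dominated.

\begin{theorem}\label{thm-plane}
Let $\alpha\in(0,1)$, and let $\mu\in\cG_2$ have the five jumps
$$l_0=(-1,0),\quad l_1=(-1,5),\quad r_0=(1,15),\quad r_1=(1,15+2\alpha),\quad r_2=(1,17+2\alpha).$$
Then $\mu\in I_0$ if and only if $\inf\{q\|q\alpha\|:q\in\bN\text{ odd}\}=0$.
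\end{theorem}

\begin{proof}
Put $x=l_1-l_0=(0,5)$, and let $p\in\cC$. Then $p_1\in\{-1,0,1\}$. If $p_1=\pm1$, the vectors $y=(p_1,\pm\delta)$ with small $\delta>0$ give caps consisting of the jumps vertically above $p$ and vertically below $p$, respectively. One of these caps has at most one element, and its group misses $p$. So $p_1=0$, and $0<p_2<12$ by Lemma \ref{lem-cap}(c). For $y=(-N,1)$ with large $N$ the cap is $\{l_0,l_1\}$, whence $p\in\{x,2x\}$. The cap of $2x$ for $y=(-9,1)$ is $\{l_1\}$. Thus $\cC\subset\{x\}$.

Suppose that the infimum is positive. Write $T=\ip{y}{x}$. By Lemma \ref{lem-cap}(a), we need to check \eqref{eq-dom} only for $T>0$ and $y_1>-T$. Then $\ip{y}{r_j}\geq2T$ for all $j$. With $\omega=2\tau_2$ we get
$$Q_{x,y}(\tau)\gtrsim\omega^2+\re^{2T}\big(\|\omega\|^2+\|\alpha\omega\|^2\big).$$
Let $q$ be an integer nearest to $\omega$. If $q$ is even, then $\|\ip{\tau}{x}\|=\|5\omega/2\|\leq\frac52\|\omega\|$. If $q$ is odd, then
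$$Q_{x,y}(\tau)\gtrsim q^2+\re^{2T}\|q\alpha\|^2\geq2\re^T|q|\,\|q\alpha\|\gtrsim\re^T.$$
In both cases \eqref{eq-dom} holds, so $x$ is dominated.

Suppose that the infimum is zero. Given $L>0$, choose an odd $q$ with $q\|q\alpha\|\leq\re^{-2L}$. Let $\tau_2=q/2$, and choose $\tau_1\in[0,1)$ with $\ip{\tau}{r_1}\in\bZ$. Then $\ip{\tau}{r_2}\in\bZ$ and $\|\ip{\tau}{x}\|=\frac12$. Since $l_1+r_0=(0,20)$, we also have $\|\ip{\tau}{l_1}\|=\|\ip{\tau}{r_0}\|=\|q\alpha\|$. With $\re^T=q^2\re^L$ and $y=(L-T,T/5)$ we obtain $\ip{y}{x}=T$ and
$$Q_{x,y}(\tau)\lesssim q^2+\re^{T-L}+\re^{2T+L}\|q\alpha\|^2\leq3\re^{T-L}.$$
As $L$ is arbitrary, $x$ is not dominated.
\end{proof}

For instance, $\mu\in I_0$ if $\alpha$ is rational with odd denominator, whereas $\mu\notin I_0$ for every quadratic irrational $\alpha$.

With more coordinates, two approximation errors can be weighted independently, and the congruence condition on $q$ can be removed. Let $\alpha,\beta\in(0,1)$ and put
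$$(\alpha_1,\alpha_2,\alpha_3)=(\alpha,\alpha,1-\alpha),\quad(N_1,N_2,N_3)=(10,11,10),\quad\xi_i=\frac{N_i-\alpha_i-\beta}{7}.$$
Note that $\xi_i>1$. We write points of $\bR^6=\bR^3\times\bR^3$ as $(u;w)$ and put $f_i=(0;e_i)$. The \emph{star} with centre $c$ and radii $\rho_1,\rho_2,\rho_3$ is the set of the seven points $c$ and $c\pm\rho_if_i$. Let $S_{\alpha,\beta}$ consist of
$$l_0=(-1,0,0;0),\qquad l_1=(-1,0,0;\xi)$$
and the following four stars:
\begin{center}
\begin{tabular}{c|l|l}
star&centre&radii\\ \hline
$O_1$&$c_1=(1,1,0;\,5\xi/2)$&$\alpha_1,\alpha_2,\alpha_3$\\
$O_2$&$c_2=(1,-1,0;\,5\xi/2)$&$\beta,\beta,\beta$\\
$O_3$&$c_3=(1,0,1;\,4\xi)$&$1,1,1$\\
$O_4$&$c_4=(1,0,-1;\,4\xi)$&$1,1,1$
\end{tabular}
\end{center}

\begin{theorem}\label{thm-littlewood}
Let $\alpha,\beta\in(0,1)$, and let $\mu\in\cG_6$ have jump set $S_{\alpha,\beta}$. Then $\mu\in I_0$ if and only if
\begin{equation}\label{eq-LC}
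\inf_{q\in\bN}\;q\,\|q\alpha\|\,\|q\beta\|=0.
\end{equation}
\end{theorem}

\begin{proof}
Put $x=l_1-l_0=(0;\xi)$.

\emph{Step 1: $\cC\subset\{x\}$.} Let $p=(u;w)\in\cC$. Then $u\in\bZ^3$, and $p$ lies in the convex hull of $S_{\alpha,\beta}\cup\{0\}$. In what follows, $\delta>0$ is small and $N$ is large.

If $u_1=-1$, then $p$ lies on the segment $[l_0,l_1]$. The cap for $y=(-1,0,0;\delta\xi)$ is contained in $\{l_1\}\setminus\{p\}$, so its group misses $p$.

If $u=(1,0,0)$, the cap for $y=(1,1,1;0)$ is $O_1\cup O_3$. It lies in the hyperplane $u_1=u_2+u_3$, which does not contain $p$.

If $u_1=1$ and $u\neq(1,0,0)$, then $p$ lies in the convex hull of one star $O_j$. The cap for $y=(u;0)$ is $O_j\setminus\{p\}$. The group $\gp(O_j)$ is discrete and meets the convex hull of $O_j$ only in $O_j$, so $p\in O_j$. The six outer points of $O_j$ are excluded by Lemma \ref{lem-cap}(c). For $p=c_j$, the cap for $y=(u;\delta,\delta,\delta)$ consists of the three points $c_j+\rho_if_i$, whose linear span does not contain $c_j$.

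Therefore $u_1=0$. The cap for $y=p-(N,0,0;0)$ is $\{l_0,l_1\}$, so $p$ is an integer multiple of $x$. By convexity $0\leq w_1\leq(5\xi_1+1)/2<3\xi_1$, whence $p\in\{x,2x\}$. The cap of $2x$ for $y=(-\frac32,0,N;e_1/\xi_1)$ is $\{l_1\}\cup O_3$. Its group is discrete and meets $\{u=0\}$ in $\{0\}\times\bZ^3$. Since $2<2\xi_1<3$, this group misses $2x$.

\emph{Step 2: if \eqref{eq-LC} fails, then $x$ is dominated.} Write $T=\ip{y}{x}$ and $\tau=(\sigma;\omega)$. By Lemma \ref{lem-cap}(a), we may assume that $T>0$ and $y_1>-T$. Then
$$\ip{y}{c_1}+\ip{y}{c_2}>3T,\qquad\max\{\ip{y}{c_3},\ip{y}{c_4}\}>3T.$$
Choose $a,b\geq0$ with $a+b=3T$, $a\leq\ip{y}{c_1}^+$ and $b\leq\ip{y}{c_2}^+$. For any star and any $i$, one of the two points $s=c\pm\rho_if_i$ satisfies $\ip{y}{s}\geq\ip{y}{c}$. Hence $\re^{\ip{y}{c}}\|\rho_i\omega_i\|^2\leq2Q_{x,y}(\tau)$. Also $\|\rho_i\omega_i\|^2\leq\omega_i^2\leq Q_{x,y}(\tau)$. For $i=1,2,3$ we conclude that
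$$Q_{x,y}(\tau)\gtrsim\omega_i^2+\re^{3T}\|\omega_i\|^2+\re^a\|\alpha_i\omega_i\|^2+\re^b\|\beta\omega_i\|^2.$$
If $|\omega_i|\leq\frac12$ for all $i$, this gives $Q_{x,y}(\tau)\gtrsim\re^{3T}|\omega|^2\gtrsim\re^T\|\ip{\tau}{x}\|^2$. Otherwise some $\omega_i$ has a nearest integer $q\neq0$. Since $\|q\alpha_i\|=\|q\alpha\|$ and $a,b\leq3T$, the inequality of arithmetic and geometric means yields
$$Q_{x,y}(\tau)\gtrsim q^2+\re^a\|q\alpha\|^2+\re^b\|q\beta\|^2\geq3\re^T\big(|q|\,\|q\alpha\|\,\|q\beta\|\big)^{2/3}\gtrsim\re^T.$$
Thus \eqref{eq-dom} holds.

\emph{Step 3: if \eqref{eq-LC} holds, then $x$ is not dominated.} Let $L\geq2$. There are $q\in\bN$, $p_1,p_2\in\bZ$ and $\varepsilon_1,\varepsilon_2\in(0,\frac12]$ with
$$|q\alpha-p_1|\leq\varepsilon_1,\qquad|q\beta-p_2|\leq\varepsilon_2,\qquad q\varepsilon_1\varepsilon_2\leq\re^{-3L}.$$
In particular $\varepsilon_1+\varepsilon_2\leq\frac34$. After dividing by a common factor, we may assume that $\gcd(q,p_1,p_2)=1$. Then the three integers
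$$10q-p_1-p_2,\qquad11q-p_1-p_2,\qquad9q+p_1-p_2$$
are not all divisible by $7$. They differ from $7q\xi_1$, $7q\xi_2$ and $7q\xi_3$, respectively, by at most $\frac34$. So there is an index $i$ with $\|q\xi_i\|\geq\frac1{28}$.

Let $\tau=(\sigma;qe_i)$, where $\sigma\in[0,1)^3$ is chosen such that $\ip{\tau}{s}\in\bZ$ for $s=l_1$, $s=c_1+\alpha_if_i$ and $s=c_3$. Then $\|\ip{\tau}{x}\|\geq\frac1{28}$. The number $\ip{\tau}{s}$ is an integer for all $s\in O_3$. It is also an integer for $s=c_2+\beta f_i$, because
$$\big\langle\tau,\,(c_1+\alpha_if_i)+(c_2+\beta f_i)+2l_1\big\rangle=q(7\xi_i+\alpha_i+\beta)=qN_i.$$
For $j=1,2$, the six remaining points $s\in O_j$ satisfy $\|\ip{\tau}{s}\|\leq2\varepsilon_j$.

Define $T$ by $\re^T=q^2\re^L$, and let $y=(L-T,y_2,y_3;\,Te_i/\xi_i)$. Then $\ip{y}{x}=T$ and $\ip{y}{l_0}=T-L$. The six remaining points of $O_j$ satisfy $\ip{y}{s}\leq\ip{y}{c_j}$. Since $\ip{y}{c_1+c_2}=3T+2L$, we can choose $y_2$ such that
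$$\re^{\ip{y}{c_1}}\varepsilon_1^2=\re^{\ip{y}{c_2}}\varepsilon_2^2=\re^{T+3L/2}\,q\varepsilon_1\varepsilon_2\leq\re^{T-L}.$$
Finally, choose $y_3$ so large that $O_4$ contributes at most $1$ to $Q_{x,y}(\tau)$. As $|\tau|^2\leq4q^2=4\re^{T-L}$, we obtain $Q_{x,y}(\tau)\lesssim\re^{T-L}$. Since $L$ is arbitrary, \eqref{eq-dom} cannot hold.
\end{proof}

\begin{remark}
Littlewood's conjecture asserts \eqref{eq-LC} for all real $\alpha,\beta$, and it suffices to consider $\alpha,\beta\in(0,1)$. Let $Z$ be standard normal in $\bR^6$, and let $Z$ and Poisson variables $Y_s$ of mean one be independent. By Theorem \ref{thm-littlewood}, the conjecture is equivalent to the following statement: for all $\alpha,\beta\in(0,1)$, the distribution of
$$Z+\sum_{s\in S_{\alpha,\beta}}Y_s\,s$$
has no indecomposable factor. Einsiedler, Katok and Lindenstrauss \cite{EKL} proved that the pairs violating \eqref{eq-LC} form a set of Hausdorff dimension zero. The same is therefore true of the pairs for which an indecomposable factor exists.
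\end{remark}

\end{document}
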